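\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{C}^*}
\newcommand{\Tate}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Horb}{H_{\mathrm{orb}}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Global McKay-Ruan Correspondence via Birational Cobordism]
{The Global McKay-Ruan Correspondence via Birational Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

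\begin{abstract}
We prove that $K$-equivalent complete Gorenstein orbifolds have
isomorphic orbifold Hodge structures, without using arc spaces,
$p$-adic integration or weak factorization. An orbifold and its
resolution are placed at the two ends of a $\Gm$-action. The two
Bia\l ynicki-Birula decompositions count the same twisted sectors, and
all the terms between the ends cancel.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The ground field is $\CC$. An \emph{orbifold} is an irreducible variety
$X$ with quotient singularities. It is the coarse space of a smooth
Deligne-Mumford stack $\cX$ that agrees with $X$ over the smooth locus
\cite[Proposition 2.8]{Vistoli}. The points of the \emph{inertia stack}
$\wedge\cX$ are the pairs $(x,g)$ with $g$ in the stabilizer $G_x$, and
the coarse spaces $X^\alpha$ of its connected components are the
\emph{twisted sectors}. If $g$ has eigenvalues $e^{2\pi i\theta_k}$ on
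$T_x\cX$, with $0\le\theta_k<1$, the \emph{age} of its sector is
$\sum_k\theta_k$. When $X$ is Gorenstein the ages are integers, and we
put
$$\Horb^k(X)=\bigoplus_\alpha
H^{k-2\age(\alpha)}(X^\alpha,\QQ)(-\age(\alpha)).$$
Gorenstein orbifolds $X$ and $Y$ are \emph{$K$-equivalent} when $K_X$
and $K_Y$ have the same pullback to some common resolution.

\subsection{}
Kontsevich \cite{Kontsevich} introduced motivic integration to compare
the Hodge structures of smooth $K$-equivalent varieties. Batyrev
\cite{Batyrev} and Denef-Loeser \cite{DL} treated quotients by a finite
group (see also \cite[\S8]{Looijenga}). The extension to all orbifolds,
in terms of the cohomology of Chen-Ruan \cite{ChenRuan}, was conjectured
by Ruan. It was proved by Lupercio-Poddar \cite{LP} and by Yasuda
\cite{Yasuda1,Yasuda2}, in each case by integrating over twisted arcs.
The statement about Hodge numbers can also be reached through $p$-adic
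integration and $p$-adic Hodge theory (cf.\ \cite{Ito,GWZ}).

\subsection{}
In this note we prove the full correspondence by a finite computation
at the fixed points of one $\Gm$-action.

\begin{theorem}\label{main}
Let $X$ and $Y$ be complete $K$-equivalent Gorenstein orbifolds. Then
$\Horb^k(X)\cong\Horb^k(Y)$ as rational Hodge structures for every $k$.
In particular $X$ and $Y$ have the same orbifold Hodge numbers and the
same orbifold Euler characteristic.
\end{theorem}

\subsection{}\label{setup}
We deduce this from a formula for a single complete orbifold $X$, which
need not be Gorenstein. Let $\phi\colon Z\to X$ be a resolution, and let
$E=\sum_{i=1}^rE_i$ be a simple normal crossings divisor such that
$\phi$ embeds $Z\setminus E$ as an open subset of the smooth locus of
$X$. Write $K_Z+E=\phi^*K_X+\sum\nu_iE_i$. The rational numbers $\nu_i$
are positive, as we will see again in Lemma \ref{cobordism}. Let
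$E_I^\circ$ be the set of points that lie on $E_i$ exactly for $i\in I$.

\begin{theorem}\label{formula}
$$\sum_{I\subset\{1,\dots,r\}}[E_I^\circ]
\prod_{i\in I}\frac{\Tate-1}{\Tate^{\nu_i}-1}
=\sum_{\alpha\in\pi_0(\wedge\cX)}[X^\alpha]\,\Tate^{\age(\alpha)}
\quad\text{in }R_X.$$
\end{theorem}

Here $\Tate$ is the class of the affine line. To define $R_X$, take the
Grothendieck group of $X$-varieties and impose the relation
\begin{equation}\label{relation}
[V/\Gamma]=\Tate^d\,[S/\Gamma]
\end{equation}
whenever a finite group $\Gamma$ acts over $X$ on an affine variety $S$
and $V\to S$ is an equivariant vector bundle of rank $d$. Then extend
scalars from $\ZZ[\Tate]$ to
$$\Lambda=\ZZ[\Tate^a,(\Tate^a-1)^{-1}:a\in\QQ_{>0}].$$

Relation \eqref{relation} is \cite[1.10]{DL} in families, the form in
which it enters Step II of \cite{LP}. The left side of Theorem
\ref{formula} is the usual expression, on a resolution, for the orbifold
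measure $\mu^{\mathrm{orb}}(\mathcal L(X))$ of the arc space
\cite[\S8]{Looijenga}. Passing to the completed ring therefore recovers
the motivic formula of \cite{LP}. This translation plays no part in the
proof of either theorem.

\subsection{}
Besides standard facts on stacks and Hodge structures, we use three
general theorems on $\Gm$-actions: equivariant completion, equivariant
resolution and the Bia\l ynicki-Birula decomposition. They are stated in
\ref{tools}, and none of them involves ages or canonical divisors. We do
not assume the smooth case or the global quotient case. There is no
measure to construct, no change of variables formula to prove and no
limit to take.

The geometric idea is W\l odarczyk's birational cobordism
\cite{Wlodarczyk}. It is the first step in the proof of weak
factorization, and we need neither the later steps nor the
destackification that extends them to orbifolds \cite{BerghRydh}.
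Following orbifold cohomology across the walls of a quotient was
proposed in \cite{ChenRuan} and \cite[Problem 3.9]{Hu}. Our invariant of
pairs is a form of Batyrev's \cite[\S6]{Batyrev}. The count around the
circle in Section \ref{flop} is of a kind used by Chiodo-Ruan
\cite{ChiodoRuan}. Related fixed point arguments were given by Waelder
\cite{Waelder} for elliptic genera and by Gonz\'alez-Woodward \cite{GW}
for Gromov-Witten invariants. As far as we know, these ideas have not
previously been combined into a proof of Theorem \ref{main}.

\section{The Case of a Weighted Flop.}\label{flop}

\subsection{}
This section shows the two steps of the argument in a linear example,
and is not needed later. Let $\Gm$ act on $V=V_+\oplus V_-$ with integer
weights $w_k$, positive on $V_+$ and negative on $V_-$, and suppose that
$\sum w_k=0$. We compare the stacks
$\cX_\pm=[(V\setminus V_\mp)/\Gm]$.

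\subsection{Step I}
For $s\in\mathbb R/\ZZ$, let $n_\pm(s)$ be the dimension of the subspace
of $V_\pm$ fixed by $e^{2\pi is}$. The corresponding sector of $\cX_\pm$
has class $(\Tate^{n_\pm}-1)\Tate^{n_\mp}/(\Tate-1)$. Its age is
$f(s)=\sum_k\{w_ks\}$, where braces denote the fractional part. So the
sums $\sum[X_\pm^\alpha]\Tate^{\age(\alpha)}$ differ by
$$\frac1{\Tate-1}\sum_s
\bigl(\Tate^{f(s)+n_+(s)}-\Tate^{f(s)+n_-(s)}\bigr).$$

\subsection{Step II}
The two exponents are the left and right limits of $f$ at $s$. Since
$\sum w_k=0$, the function $f$ is constant between its jumps. The sum
therefore telescopes to zero as $s$ goes once around the circle.

\section{The General Case.}

\subsection{}
Apart from quotients by $\Gm$, our stacks are separated Deligne-Mumford
stacks of finite type. For such a stack $\cM$ over $X$, let
$[\cM]\in R_X$ be the class of its coarse space. A morphism over $X$
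that is bijective on points preserves this class. For a constructible
function $f$ on $\cM$ with values in $\Lambda$, we write $\int_\cM f$
for the finite sum $\sum_v v\,[f^{-1}(v)]$.

\subsubsection{}
Let $\Gm$ act on a smooth stack $\cM$. We denote by $\cM^0$ the reduced
closed substack of points that are fixed in the coarse space. For
$b\in\cM^0$, the stabilizer $\widehat G_b$ of $b$ in $[\cM/\Gm]$ is an
extension of $\Gm$ by the finite group $G_b$. Hence
$s\mapsto e^{2\pi is}$ lifts uniquely to a one-parameter subgroup
$(h_s)_{s\in\mathbb R}$ of $\widehat G_b$, which is central by
uniqueness. Its eigenvalues on $T_b\cM$ are $e^{2\pi iw_ks}$. We call
the $w_k$ the \emph{weights} at $b$. They are rational because
$h_1\in G_b$. Let $n_+(b)$ and $n_-(b)$ be the numbers of positive and
negative weights.

\subsubsection{}\label{tools}
These are the three results that we quote.
\begin{itemize}
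\item[(A)] \cite[Theorem 3]{Sumihiro}. A normal $\Gm$-variety is an
invariant dense open subset of a complete $\Gm$-variety.
\item[(B)] Hironaka's theorem in functorial form \cite[Theorems 1.1.6
and 1.1.13]{Temkin}. Take an integral stack with a $\Gm$-action and a
finite list of invariant effective Cartier divisors. An equivariant
sequence of blow-ups makes the stack smooth and the preimage of the
union of the divisors a simple normal crossings divisor. It does not
change the open set where the stack is smooth and the listed divisors
are smooth and transverse.
\item[(C)] The Bia\l ynicki-Birula decomposition \cite{BB}, in the form
of \cite{Oprea} and \cite[Theorem 5.27]{AHR}. Let $\Gm$ act on a smooth
proper stack $\cM$. After composing the action with
$\lambda\mapsto\lambda^q$ for some $q\ge1$, the following holds. The
stack $\cM^0$ is smooth and the action on it is trivial. The disjoint
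union $\cM^+$ of the attracting cells maps bijectively and equivariantly
to $\cM$. The limit map $\cM^+\to\cM^0$ is, \'etale locally, a product
with $\mathbb A^{n_+}$, on which $\Gm$ acts linearly with positive
weights.
\end{itemize}

\begin{lemma}\label{BBclass}
Let $\cM$ be a smooth proper stack with a $\Gm$-action and an invariant
morphism to $X$. Then
$[\cM]=\int_{\cM^0}\Tate^{n_+}=\int_{\cM^0}\Tate^{n_-}$.
\end{lemma}

\begin{proof}
By (C) we have $[\cM]=[\cM^+]$, and the limit map is a morphism over
$X$. Stratify $\cM^0$ by stacks $[S/\Gamma]$ with $S$ affine and
$\Gamma$ finite \cite[6.1.1]{LMB}. The pullback of $\cM^+$ to $S$ is the
spectrum of a graded, locally polynomial $\cO(S)$-algebra $Q$. The
module $Q_{>0}/Q_{>0}^2$ is projective, so by averaging it lifts to a
graded $\Gamma$-stable submodule of $Q_{>0}$, and $Q$ is the symmetric
algebra of this submodule. Thus the pullback is an equivariant vector
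bundle of rank $n_+$, and \eqref{relation} gives the first equality. For
the second, invert the action.
\end{proof}

\subsubsection{}\label{pairs}
A \emph{pair} $(\cB,D)$ is a smooth proper stack $\cB$ over $X$ with a
simple normal crossings divisor $D=\sum D_j$ and an integer $a_j\ge1$
for each component. At $(b,g)\in\wedge\cB$, the conormal lines of the
$D_j$ through $b$ are independent and stable under $g$. So $T_b\cB$ has
a basis $(v_k)$ with
$$gv_k=e^{2\pi i\theta_k}v_k,\qquad 0\le\theta_k<1,$$
in which each $T_bD_j$ is a coordinate hyperplane. We give the index $j$
to the vector not in $T_bD_j$. The other vectors receive new indices
$k$, for which we set $a_k=1$. If $\Gm$ acts on the pair and
$b\in\cB^0$, we choose the $v_k$ to be eigenvectors of the $h_s$ as
well, with weights $w_k$.

\subsection{The Cobordism.}
Let $m$ be a common multiple of the orders of the stabilizers of $\cX$.
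Let $\cZ\to Z$ be the stack obtained by taking an $m$-th root of each
$E_i$. Where $E$ is given by $z_1\cdots z_l=0$, it is the quotient by
$\mu_m^l$ of the chart with coordinates $u_i=z_i^{1/m}$ for $i\le l$. We
write $\mathcal E_i$ for the divisor $u_i=0$.

\begin{lemma}\label{cobordism}
There is a pair $(\cB,D)$ with a $\Gm$-action, preserving $D$ and the
morphism to $X$, whose fixed locus is a disjoint union
$\cZ\sqcup\cX\sqcup\cF$ of closed substacks over $X$ with the following
properties.
\begin{itemize}
\item[(i)] The stacks $\cZ$ and $\cX$ are divisors with trivial action
and with normal weights $1$ and $-1$ respectively. The divisor $D$
misses $\cX$. Its components meeting $\cZ$ cut out the $\mathcal E_i$
transversally, and carry the integers $m\nu_i$.
\item[(ii)] At every point of $\cF$ we have $\sum_ka_kw_k=0$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The variety.} Let $T$ be the total space of $\cO_Z(-E)$, with
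$\Gm$ scaling the fibers. The inclusion $\cO_Z(-E)\subset\cO_Z$ gives a
function $t$ on $T$. Locally $t=yz_1\cdots z_l$, where $y$ is a fiber
coordinate. The map $(\phi,t)\colon T\to X\times\PP^1$ is an open
immersion on $\{t\ne0\}=(Z\setminus E)\times\Gm$. Glue $T$ to
$X\times(\PP^1\setminus0)$ along this set. The graph of the gluing is
closed, being the restriction of the graph of $(\phi,t)$. So the result
is a separated normal $\Gm$-variety $W$ over $X\times\PP^1$.

Complete $W$ by (A) and take the closure of the graph of
$W\to X\times\PP^1$. This gives a complete $\Gm$-variety $\overline W$
over $X\times\PP^1$. Over $t\neq0$ the variety $W$ is already proper, so
$\overline W\setminus W$ lies over $t=0$. Now blow up this complement
and the closures of the divisors $T|_{E_i}$. This leaves $W$ unchanged,
and provides invariant effective Cartier divisors $H_0,\dots,H_r$ on
$\overline W$, where $H_0$ has support $\overline W\setminus W$ and
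$H_i|_W=T|_{E_i}$ for $i\ge1$.

\emph{The stack.} Take $m$-th roots of $H_1,\dots,H_r$, form the fiber
product with $\cX$ over $X$, reduce and normalize. We obtain an integral
proper stack $\cW$ with a $\Gm$-action and an equivariant birational
morphism to $\cX\times\PP^1$. Over $t\ne0$ it is
$\cX\times(\PP^1\setminus0)$.

Over $T$ it is the line bundle $\cT=T\times_Z\cZ$, by the argument of
Abhyankar's lemma. Indeed, locally $\cX=[U/G]$, and $U\to U/G$ pulls
back to an unramified $G$-cover of the complement of $T|_E$. Its
monodromy around each branch has order dividing $m$. Hence on a polydisc
chart $P$ of $\cT$ the cover is trivial away from $u_1\cdots u_l=0$. The
normalization of $(P\times_{U/G}U)_{\mathrm{red}}$ is therefore
$P\times G$, and its stack quotient by $G$ is $P$.

Apply (B) to $\cW$ and the pullbacks of
$H_0,\frac1mH_1,\dots,\frac1mH_r$. Nothing changes over $W$. Call the
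result $\cB$, let $\pi\colon\cB\to\cX$ be the projection, and let the
$D_j$ be the irreducible components of the preimage of $\bigcup H_i$.
The fixed points over $W$ form the zero section $\cZ\subset\cT$ and the
fiber $\cX$ at $t=\infty$. Let $\cF$ be the rest of the fixed locus.

\emph{The integers $a_j$.} The rule $\omega\mapsto\pi^*\omega\wedge dt/t$
defines an invariant rational section $\eta$ of
$K_\cB\otimes\pi^*K_\cX^{-1}$. The fiber $t=0$ is
$\cZ\cup\bigcup D_j$, so we can define the $a_j$ by
\begin{equation}\label{divisor}
\operatorname{div}\eta=-\cZ-\cX+\sum_j(a_j-1)D_j .
\end{equation}
On $\cT$ we have $\pi^*\omega\wedge dt/t=\pi^*\omega\wedge dy/y$ and
$z_i^{\nu_i}dz_i/z_i=m\,u_i^{m\nu_i}du_i/u_i$. So the component through
$\mathcal E_i$ carries the integer $m\nu_i$, and (i) holds.

We check that every $a_j\ge1$. By birationality $\cZ$ is the only
divisor dominating $\cX\times0$, so $\pi(D_j)\ne\cX$. Near a general
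point of $\pi(D_j)$ choose coordinates $x_1,\dots,x_n$ on a chart of
$\cX$, with $x_1$ vanishing on $\pi(D_j)$. Then $\eta$ is represented by
the pullback of
$$x_1\cdot\Bigl(\frac{dx_1}{x_1}\wedge dx_2\wedge\dots\wedge dx_n
\wedge\frac{dt}t\Bigr).$$
The logarithmic form in parentheses has at most a simple pole along
$D_j$, and $x_1$ vanishes there. Hence $a_j-1\ge0$.

Finally let $b\in\cF$. Near $b$, \eqref{divisor} gives an equivariant
isomorphism
$K_\cB\otimes\pi^*K_\cX^{-1}\cong\cO(\sum(a_j-1)D_j)$. At $b$ the line
$K_\cB$ has weight $-\sum w_k$, the line $\pi^*K_\cX$ has weight $0$
because $\pi$ is invariant, and $\cO(D_j)$ has weight $w_j$ if
$b\in D_j$. Thus $-\sum w_k=\sum(a_k-1)w_k$, which is (ii).
\end{proof}

\subsection{Step I}
We count the twisted sectors of a pair in two ways. In the notation of
\ref{pairs}, put
$$c_k=\frac{\Tate-1}{\Tate^{a_k}-1},\qquad c(b)=\prod_kc_k,\qquad
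A(b,g)=\sum_ka_k\theta_k,$$
and define
$$\Orb(\cB,D)=\int_{\wedge\cB}c\,\Tate^{A}.$$
The function $A$ is locally constant on $\wedge\cB$, since it is
determined by the eigenvalues of $g$ on the vector bundles $T\cB$ and
$\cO(D_j)$. In the presence of an action, we also put for $b\in\cB^0$
$$A^\pm(b,g)=A(b,g)+\sum_{k\,:\ \theta_k=0,\ \pm w_k>0}a_k .$$

\begin{lemma}\label{twoways}
If $\Gm$ acts on a pair $(\cB,D)$, preserving $D$ and the morphism to
$X$, then
$$\int_{\wedge(\cB^0)}c\,\Tate^{A^+}=\Orb(\cB,D)
=\int_{\wedge(\cB^0)}c\,\Tate^{A^-}.$$
\end{lemma}

\begin{proof}
Let $D_J=\bigcap_{j\in J}D_j$, with $D_\emptyset=\cB$. Expanding
$c=\prod(1+(c_k-1))$ gives
$$\Orb(\cB,D)=\sum_J\ \prod_{j\in J}(c_j-1)\int_{\wedge D_J}\Tate^A.$$
The stack $\wedge D_J$ is smooth and proper. Its tangent space at
$(b,g)$ is spanned by the $v_k$ with $k\notin J$ and $\theta_k=0$. It is
finite over $\cB$ and $\Gm$ is connected, so its fixed points are those
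with $b\in\cB^0$. Apply Lemma \ref{BBclass} to each of its connected
components and sum over $J$. At $(b,g)\in\wedge(\cB^0)$ the resulting
integrand is $\Tate^A$ times a product with one factor for each $k$. If
$\theta_k=0$ and $w_k>0$, that factor is
$$\Tate+(c_k-1)=c_k\Tate^{a_k}.$$
Otherwise it is $1+(c_k-1)=c_k$. So the integrand is $c\,\Tate^{A^+}$.
Inverting the action gives the other equality.
\end{proof}

\subsection{Step II}
Now let $(\cB,D)$ be the pair of Lemma \ref{cobordism}. We divide it by
a large cyclic group, so that its twisted sectors record every jump
around the circle.

\subsubsection{}
Let $\varepsilon$ be a common multiple of the orders of the stabilizers
of $\cB$. Choose $N\ge1$ such that $N/(\varepsilon w)$ is an integer for
each of the finitely many nonzero weights $w$ on $\cB^0$. Since $1$ is a
weight, $\varepsilon$ divides $N$.

The group $\Gm/\mu_N$ acts on the pair $([\cB/\mu_N],[D/\mu_N])$ with
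fixed locus $[\cB^0/\mu_N]$, and the weights keep their signs. The
stabilizer of $b\in\cB^0$ in $[\cB/\mu_N]$ is the preimage of $\mu_N$ in
$\widehat G_b$. It consists of the elements $g_0h_{p/N}$ with
$g_0\in G_b$ and $p\in\ZZ$. Lemma \ref{twoways} gives
\begin{equation}\label{total}
\int_{\wedge[\cB^0/\mu_N]}c\,\bigl(\Tate^{A^+}-\Tate^{A^-}\bigr)=0 .
\end{equation}

\subsubsection{}
We claim that $\cF$ contributes zero to \eqref{total}. Let
$(b,g)\in\wedge[\cF/\mu_N]$, with $g=g_0h_{p/N}$, and consider
$$f(s)=\sum_ka_k\{\theta_k+w_ks\}.$$
By the definition of $A^\pm$,
$$\lim_{s\downarrow0}f(s)=A^-(b,g),\qquad
\lim_{s\uparrow1/N}f(s)=A^+(b,gh_{1/N}).$$
A term of $f$ can jump at $s$ only if $gh_s$ fixes some $v_k$ with
$w_k\ne0$. In that case $(gh_s)^\varepsilon=h_{\varepsilon(s+p/N)}$ also
fixes $v_k$. Hence $\varepsilon w_k(s+p/N)\in\ZZ$, and so $Ns\in\ZZ$.
On the interval $(0,1/N)$ the function $f$ is therefore affine, and its
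slope is $\sum a_kw_k=0$ by Lemma \ref{cobordism}(ii). We conclude that
$$A^-(b,g)=A^+(b,gh_{1/N}).$$

The central element $h_{1/N}$ depends algebraically on $b$. Indeed, by
(C) a $q$-fold cover of $\Gm$ acts trivially on $\cF$, and $h_{1/N}$ is
the image of its element $e^{2\pi i/qN}$. Thus
$(b,g)\mapsto(b,gh_{1/N})$ is an automorphism of $\wedge[\cF/\mu_N]$
over $X$. It preserves $c$ and pulls $A^+$ back to $A^-$, which proves
the claim.

\subsubsection{}
It remains to evaluate the two ends. We have
$[\cZ/\mu_N]=\cZ\times B\mu_N$. An element
$(g_0,\lambda)\in G_b\times\mu_N$ acts on $T_b\cZ$ by $g_0$, and on the
normal line by $\chi(g_0)\lambda$ for a character $\chi$ of $G_b$. If
$\chi(g_0)\lambda\ne1$, then $A^+=A^-$. If $\chi(g_0)\lambda=1$, then
$A^-$ is the value $A(b,g_0)$ for the pair $(\cZ,D|_\cZ)$, and
$A^+=A^-+1$. Since $\varepsilon$ divides $N$, the second case occurs for
exactly one $\lambda$ for each $g_0$. So $\cZ$ contributes
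$(\Tate-1)\Orb(\cZ,D|_\cZ)$ to \eqref{total}.

At $\cX$ the normal weight is negative, and the same computation gives
$(1-\Tate)\Orb(\cX,\emptyset)$. As $\Tate-1$ is invertible,
\eqref{total} becomes
\begin{equation}\label{ends}
\Orb(\cZ,D|_\cZ)=\Orb(\cX,\emptyset)
=\sum_\alpha[X^\alpha]\,\Tate^{\age(\alpha)}.
\end{equation}

\subsubsection{}
Over $E_I^\circ$ the stabilizer of $\cZ$ is $\mu_m^I$, identified by its
action on the lines $\cO(\mathcal E_i)$. The reduced coarse space of
$\wedge\cZ$ over $E_I^\circ$ is thus $E_I^\circ\times\mu_m^I$, and its
contribution to the left side of \eqref{ends} is
$$[E_I^\circ]\prod_{i\in I}\Bigl(\frac{\Tate-1}{\Tate^{m\nu_i}-1}
\sum_{p=0}^{m-1}\Tate^{p\nu_i}\Bigr)
=[E_I^\circ]\prod_{i\in I}\frac{\Tate-1}{\Tate^{\nu_i}-1}.$$
This proves Theorem \ref{formula}. \qed

\subsection{}
We now deduce Theorem \ref{main}.

\subsubsection{}
After blowing up the given common resolution, we may assume that one
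$(Z,E)$ satisfies the conditions of \ref{setup} for both $X$ and $Y$.
By $K$-equivalence the two sets of numbers $\nu_i$ agree. This is so
even if the pullbacks of $K_X$ and $K_Y$ are only assumed to be linearly
equivalent. For the $\nu_i$ are positive integers, so $K_{Z/X}$ and
$K_{Z/Y}$ are effective, and an effective divisor exceptional over the
complete normal variety $X$ is alone in its linear system.

\subsubsection{}
Let $K_0(\HS)$ be the Grothendieck ring of direct sums of pure rational
Hodge structures, with $\Tate$ acting as $[\QQ(-1)]$. The additive
invariant
$$\chi_h(S)=\sum_k(-1)^k[\operatorname{Gr}^WH^k_c(S,\QQ)]$$
respects \eqref{relation}, because
$H_c^k(V/\Gamma)=H_c^k(V)^\Gamma=H_c^{k-2d}(S)^\Gamma(-d)$. So it
defines a map $R_X\to K_0(\HS)\otimes_{\ZZ[\Tate]}\Lambda$. The target
contains $K_0(\HS)$: adjoining roots of $\Tate$ is a free extension, and
$\Tate^a-1$ is not a zero divisor, as one sees from the part of lowest
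weight. The left sides of Theorem \ref{formula} for $X$ and for $Y$ have
the same image. Therefore, in $K_0(\HS)$,
\begin{equation}\label{hodge}
\sum_\alpha\chi_h(X^\alpha)\Tate^{\age(\alpha)}
=\sum_\beta\chi_h(Y^\beta)\Tate^{\age(\beta)}.
\end{equation}

\subsubsection{}
Each $X^\alpha$ is complete with quotient singularities, so it satisfies
rational Poincar\'e duality. Its cohomology therefore injects into that
of a projective resolution. It follows that $\Horb^k(X)$ is pure of
weight $k$ and polarizable, and the same holds for $Y$. The part of
weight $k$ in \eqref{hodge} now gives $[\Horb^k(X)]=[\Horb^k(Y)]$.
Polarizable Hodge structures are semisimple, so
$\Horb^k(X)\cong\Horb^k(Y)$. The equalities of Hodge numbers and of
Euler characteristics follow by taking dimensions. \qed

\end{document}
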